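\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SSup}{{\rm SS}}
\newcommand{\MHM}{{\rm MHM}}
\newcommand{\can}{{\rm can}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\id}{{\rm id}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
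\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Thom-Sebastiani without separation of variables]{Thom-Sebastiani Theorem for Hodge Modules without Separation of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when the nearby and vanishing cycles of a mixed Hodge module for all the composed functions $P(f_1,\dots,f_n)$ are computed by its weighted Verdier specialization. The variables need not be separated. The necessary and sufficient condition is one estimate on the characteristic variety.
\end{abstract}
\maketitle

\section*{Introduction}
Let $f=(f_1,\dots,f_n):X\to\C^n$ be a holomorphic map on a complex analytic space, and $P$ a germ of holomorphic function on $(\C^n,0)$ with $P(0)=0$. Put $X_0=f^{-1}(0)$. A theorem of Thom-Sebastiani type computes the Milnor cohomology of $P\circ f$ along $X_0$ from $P$ and from data attached to $f$ alone. In the classical case $P=t_1+t_2$ and the variables are separated, that is, $f_1,f_2$ come from the two factors of a product. This case is due to M.~Sebastiani and R.~Thom \cite{ST}, see \cite{Mas}, \cite{Sch} for constructible complexes and \cite{SS}, \cite{DL} for the spectrum. M.~Saito \cite{Sa5} proved it for mixed Hodge modules by means of Verdier specialization \cite{Ve}, following discussions with P.~Deligne. P.~Descombes and J.~Scholbach \cite{DS} have treated $t_1+t_2$ and $t_1t_2$ for motivic sheaves.

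For other $P$, still with separated variables, there are the topological results of A.~N\'emethi \cite{Ne2}, and formulas for spectral pairs or in Grothendieck groups when $n=2$ or $P$ is non-degenerate, see \cite{NS}, \cite{Te}, \cite{GLM1}, \cite{GLM3}. Without separation of variables, the zeta function is studied in \cite{Ne1}, and the spectrum of $f_1+f_2^N$ for $N\gg0$ in \cite{Sa4}, \cite{GLM2}. M.~Kochersperger \cite{Ko} showed that iterated nearby cycles of mixed Hodge modules commute for morphisms without slopes.

We allow any $f$ and any $P$, and find the exact range of validity of the theorem for mixed Hodge modules. Fix positive integers $w_1,\dots,w_n$. Let $\Sp_f\M$ be the specialization of $\M\in\MHM(X)$ with these weights, which lives on $X_0\times\C^n$. We call $\M$ {\it $w$-conic along $f$} if
\[
\textstyle\sum_a w_at_a\tau_a=o(|\xi|)\quad(t\to0)
\]
on the characteristic variety of its direct image under the graph embedding. Here $\xi$ and $\tau$ are the cotangent coordinates of $X$ and $\C^n$. If $X$ is smooth and $\M$ is constant, this reads $\sum_aw_a\tau_af_a=o\bigl(|\sum_a\tau_adf_a|\bigr)$, uniformly in $\tau$. Under this condition we construct, for every $P$, canonical isomorphisms
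\[
i_0^*\psi_{P\circ f}\M\simeq i_0^*\psi_P\,\Sp_f\M,\qquad
i_0^*\varphi_{P\circ f}\M\simeq i_0^*\varphi_P\,\Sp_f\M
\]
in $D^b\MHM(X_0;T_s,N)$, where $i_0^*$ is the restriction to $X_0$. The condition is also necessary. If it fails, then for some $P$ the two sides of the first formula have different Euler characteristics at some point, and no other monodromical complex can take the place of $\Sp_f\M$. See Theorems~\ref{T5.1} and \ref{T2.4}.

If each $t_a\tau_a$ is $o(|\xi|)$, the right-hand sides are tensor products of the iterated nearby and vanishing cycles of $\M$ with complexes of mixed Hodge structures determined by $P$. This stronger condition is again necessary for such a formula, see Theorem~\ref{T5.2}. It is automatic for separated variables, so the situation of \cite[Theorem 5.3]{Sa5} is included. For a map to $\C^2$ defining an isolated complete intersection singularity, the constant module is $w$-conic exactly when the discriminant is weighted homogeneous for $w$, see Corollary~\ref{C5.3}.

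The function $P$ need not be homogeneous, so it does not descend to the normal cone as in \cite{Sa5}. We keep $P$ fixed and deform only $\M$. The nearby cycles then form a family over $\C^*$. The estimate makes it locally constant, and it extends over $\PP^1$, because rescaling $\M$ towards infinity amounts to rescaling $P$ towards zero. Such a family is a nilpotent orbit, so its fiber at $1$ is its limit at $0$.

\tableofcontents
\numberwithin{equation}{section}

\section{Specialization of conic complexes}\label{S1}
Throughout, $V=\C^n$ has coordinates $t=(t_1,\dots,t_n)$, $\mm$ is the maximal ideal of ${\mathcal O}_{V,0}$, and the coefficient field is $\Q$. In Sections~\ref{S1} and \ref{S2}, $X$ is a complex manifold and $\psi,\varphi$ are not shifted. We write $\SSup(K)$ for the microsupport \cite{KS}. For a constructible complex it is a conic Lagrangian analytic set. For a perverse sheaf it is the support of the characteristic cycle, and so depends only on the function $\chi(K)$ given by the Euler characteristics of the stalks.

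We use the following theorem, see \cite[Theorem 5.5]{Gi}, \cite[3.4.2]{BMM}. Let $F$ be a constructible complex on $W\times\C$ which is perverse on $\{y\ne0\}$, where $W$ is a complex manifold and $y$ is the coordinate of $\C$. Then
\begin{equation}\label{1.1}
\SSup(\psi_yF)=\bigl\{\lim{\rm pr}(p_j)\ \big|\ p_j\in\SSup(F),\ 0\ne y(p_j)\to0\bigr\},
\end{equation}
where ${\rm pr}:T^*(W\times\C)\to T^*W$ is the projection.

For $w\in\Z^n$ let $\C^*$ act on $V$ by $c\cdot t=(c^{w_a}t_a)_a$. Denote local coordinates of $T^*(X\times V)$ by $(x,t;\xi,\tau)$, and put $\theta=\sum_aw_at_a\tau_a$. A constructible complex $K$ on $X\times V$ is called {\it $w$-conic} if, for every $x_0\in X$ and $\eps>0$,
\begin{equation}\label{1.2}
|\theta|\les\eps|\xi|\quad\hbox{on $\SSup(K)$ over some neighborhood of $(x_0,0)$.}
\end{equation}
It is called {\it multi-conic} if it is $w$-conic for all $w$, or equivalently if \eqref{1.2} holds for each $t_a\tau_a$ in place of $\theta$. These conditions are unchanged when $X$ is embedded as a closed submanifold of another manifold. So they make sense on analytic spaces, to which the results of Sections~\ref{S1} and \ref{S2} extend by local embeddings.

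\begin{lem}\label{L1.1}
{\rm(i)} If $K$ is $w$-conic, then near each $(x_0,0)$ there are $C,\delta>0$ with $|\theta|\les C|t|^\delta|\xi|$ on $\SSup(K)$.

{\rm(ii)} If $K$ is not $w$-conic, there is an arc $(x(y),\gamma(y);\xi(y),\tau(y))$ in $\SSup(K)$, defined for small $y\in\C^*$, such that $x,\gamma,\xi$ are holomorphic at $0$, $\tau$ is meromorphic at $0$, $\gamma(0)=0$, and $\theta\equiv1$.
\end{lem}

\begin{proof}
(i) Fix a compact ball $D\subset X$. Let $\mu(r)$ be the least $\eps$ such that $|\theta|\les\eps|\xi|$ on $\SSup(K)$ over $D\times\{|t|\les r\}$. It suffices to test this on unit covectors, so $\mu$ is subanalytic. It tends to $0$ with $r$, hence $\mu(r)\les Cr^\delta$.

(ii) For some $\eps>0$, the set of unit covectors of $\SSup(K)$ with $|\theta|>\eps|\xi|$ has a limit point over $X\times\{0\}$. Take a real analytic arc in it by curve selection, complexify the arc, and divide the covector by $\theta$.
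\end{proof}

\begin{lem}\label{L1.2}
If $n=1$, every constructible complex is multi-conic. Exterior products of multi-conic complexes are multi-conic. Multi-conic complexes are preserved by the automorphism $(x,t)\mapsto(x,(u_a(x)t_a)_a)$ for any invertible holomorphic functions $u_a$ on $X$.
\end{lem}

\begin{proof}
Let $n=w=1$. The canonical one-form vanishes along an arc as in Lemma~\ref{L1.1}\,(ii), so $\langle\xi,x'\rangle=-\tau\gamma'=-\gamma'/\gamma$. This is impossible, since only the last term has a pole. The second assertion follows from $\SSup(K_1\boxtimes K_2)\subset\SSup(K_1)\times\SSup(K_2)$. The automorphism preserves each $t_a\tau_a$ and changes $\xi$ by $\sum_at_a\tau_a\,d\log u_a$, which is $o(|\xi|)$.
\end{proof}

Let $U$ be an open subset of $V$. A {\it word} is a composition $\Phi$ of functors $\psi_P$, $\varphi_P$, $\psi_{P,1}$, $\varphi_{P,1}$, called its letters. Here $P$ is a holomorphic function on $U$ which may vary with the letter, and the index $1$ means the unipotent monodromy part. A word acts on constructible complexes on $W\times U$ for any $W$, the results being viewed on $W\times U$ by direct image. We say that $\Phi$ is {\it centered} if $0\in U$ and all of $t_1,\dots,t_n$ occur among its functions. Its values are then supported in $W\times\{0\}$.

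For a real manifold $W$, let $q:W\times U\to U$ be the projection. An {\it operation along $U$} is a composition of functors
\[
F\mapsto q^{-1}A\otimes F,\qquad F\mapsto R{\mathcal H}om(q^{-1}A,F)\qquad(A\in D^b(\Q_U)).
\]
By their definition in \cite[8.6]{KS}, $\psi_P$ and $\varphi_P$ are operations along $U$. So on constructible complexes every word is a direct factor of an operation along $U$. These operations commute with direct images under $\varpi\times\id$ for any proper continuous map $\varpi:W'\to W$, by the projection formula and adjunction.

\begin{lem}\label{L1.3}
Let $\Gamma\subset T^*W\times U$ be a closed conic subset. The property that the projection of $\SSup(F)$ to $T^*W\times U$ lies in $\Gamma$ is preserved by operations along $U$.
\end{lem}

\begin{proof}
By \cite[Corollary 6.4.5]{KS}, any covector in the microsupport of $q^{-1}A\otimes F$ or $R{\mathcal H}om(q^{-1}A,F)$ is a limit of $p_j\pm p'_j$, where $p_j\in\SSup(F)$ and $p'_j\in\SSup(q^{-1}A)$ have base points converging to its base point. The $T^*W$-component of $p'_j$ is zero.
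\end{proof}

\begin{prop}\label{P1.4}
Let $\Delta$ be a disk centered at $0$, with coordinate $s$ and dual coordinate $\sigma$, and let $j$ be the inclusion of $\{s\ne0\}$ in $X\times\Delta\times U$. Let $F$ be a bounded complex on $\{s\ne0\}$ such that, for some $C,\delta>0$,
\begin{equation}\label{1.3}
|s\sigma|\les C|s|^\delta|\xi|\quad\hbox{on }\SSup(F).
\end{equation}
Then $j_!\Phi F\simeq\Phi j_!F$ and $\Phi Rj_*F\simeq Rj_*\Phi F$ for any operation $\Phi$ along $U$. If $F$ extends to a constructible complex, this holds also for words.
\end{prop}

\begin{proof}
Let $\varpi(r,\vartheta)=|r|^{1/\delta}e^{i\vartheta}$. It is a proper map from $(-a,a)\times S^1$ onto $\Delta$ for a suitable $a$, and it identifies $\{r>0\}$ with $\Delta^*$. Let $j'$ be the inclusion of $\{r>0\}$, and $\rho$ the coordinate dual to $r$. Since $ds/s=dr/(\delta r)+i\,d\vartheta$, condition \eqref{1.3} gives $|\rho|\les C'|\xi|$ on $\SSup(F)$. By \cite[Theorem 6.3.1]{KS}, the covectors of $\SSup(j'_!F)$ are limits of sums of covectors of $\SSup(F)$ and non-positive multiples of $dr$. The same holds for $Rj'_*F$ with non-negative multiples. Hence
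\[
\SSup(j'_!F)\subset\{\rho\les C'|\xi|\},\qquad\SSup(Rj'_*F)\subset\{-\rho\les C'|\xi|\}.
\]
By Lemma~\ref{L1.3} these bounds hold for $F_!=\Phi j'_!F$ and $F_*=\Phi Rj'_*F$ respectively. In particular $dr\notin\SSup(F_!)$ and $-dr\notin\SSup(F_*)$. So $R\Gamma_{\{r\ges0\}}F_!$ and $R\Gamma_{\{r\les0\}}F_*$ vanish at the points of $\{r=0\}$. Both $F_!$ and $F_*$ are supported in $\{r\ges0\}$. Therefore $F_!|_{\{r=0\}}=0$ and $R\Gamma_{\{r=0\}}F_*=0$. Applying $R\varpi_*$, we get $(\Phi j_!F)|_{\{s=0\}}=0$ and $R\Gamma_{\{s=0\}}\Phi Rj_*F=0$, which is the assertion. It passes to direct factors.
\end{proof}

Assume now that all $w_a>0$. Put
\[
m:X\times V\times\C\to X\times V,\quad m(x,t,s)=(x,s\cdot t),\qquad\Sp\,K=\psi_sm^*K.
\]
For $w=(1,\dots,1)$ this is the Verdier specialization along $X\times\{0\}$. The function $\chi(\Sp\,K)$ is invariant under the action of $\C^*$, because $(t,s)\mapsto(c\cdot t,s/c)$ preserves $m$. Let $\widetilde K$ be the restriction of $m^*K$ to $\{s\ne0\}$.

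\begin{prop}\label{P1.5}
Let $K$ be $w$-conic.

{\rm(i)} The complex $\widetilde K$ satisfies \eqref{1.3} near each point of $\{s=0\}$. It satisfies \eqref{1.3} with $s-1$ in place of $s$ near each point of $\{t=0,\,s=1\}$.

{\rm(ii)} If $\Phi$ is a centered word, $\Phi\widetilde K$ is locally constant along the fibers of $X\times\C^*\to X$.

{\rm(iii)} If $K$ is perverse and multi-conic, then $t_a\tau_a=0$ on $\SSup(\Sp\,K)$ for all $a$.
\end{prop}

\begin{proof}
The map $m$ is smooth on $\{s\ne0\}$. So $\SSup(\widetilde K)$ consists of the covectors $(\xi,(s^{w_a}\tau_a)_a,\sigma)$ at $(x,t,s)$ such that $(x,s\cdot t;\xi,\tau)\in\SSup(K)$ and $s\sigma$ is the value of $\theta$ at the latter point. By Lemma~\ref{L1.1} we have, locally on $X$ and for $s\cdot t$ small,
\begin{equation}\label{1.4}
|s\sigma|\les C|s\cdot t|^\delta|\xi|\quad\hbox{on }\SSup(\widetilde K).
\end{equation}
This gives (i), since $|s\cdot t|\les|s||t|$ for $|s|\les1$. By Lemma~\ref{L1.3}, \eqref{1.4} holds for $\Phi\widetilde K$. This complex is supported in $\{t=0\}$, so $\sigma=0$ on its microsupport, and (ii) follows from \cite[Proposition 5.4.5]{KS}. In case (iii) we have in the same way $|t_a\tau_a|\les C|s\cdot t|^\delta|\xi|$ on $\SSup(\widetilde K)$, and we apply \eqref{1.1}.
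\end{proof}

\section{Thom-Sebastiani formula for constructible functions}\label{S2}
Nearby cycles of constructible functions are defined so that $\psi_P\chi(K)=\chi(\psi_PK)$. They commute with proper direct images and smooth pull-backs. Integrals are taken with respect to the Euler characteristic with compact supports, see \cite{Sch}. An {\it arc} in $V$ is a holomorphic germ $\gamma:(\C,0)\to(V,0)$, and $r$ is the coordinate of its source. For a constructible function $\alpha$ on $X\times V$, put
\[
e(\alpha,\gamma)=\psi_r(\id\times\gamma)^*\alpha.
\]
This is a function on $X$. Its value at $x$ is the integral of $\alpha$ over $B_\eps(x)\times\{\gamma(r)\}$ for $0<r\ll\eps\ll1$, where $B_\eps(x)$ is the closed ball. In this section $w\in\Z^n$ is arbitrary. We consider the condition
\begin{equation}\label{2.1}
e(\alpha,c\cdot\gamma)=e(\alpha,\gamma)\quad\hbox{for all arcs $\gamma$ and all invertible $c\in\C\{r\}$.}
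\end{equation}

\begin{prop}\label{P2.1}
If $\psi_P\beta$ vanishes on $X\times\{0\}$ for all $P\in\mm$, then $e(\beta,\gamma)=0$ for every non-constant arc $\gamma$.
\end{prop}

\begin{proof}
Fix $x\in X$ and write $\langle P,\beta\rangle=(\psi_P\beta)(x,0)$. This depends only on $\beta\,1_{P\ne0}$. We first note that, for $P,Q\in\mm$ and any constructible function $b$,
\begin{equation}\label{2.2}
\langle PQ,b\rangle=\langle P,b\rangle+\langle Q,b\rangle\quad\hbox{if $b=0$ on }\{PQ=0\}.
\end{equation}
Indeed, by resolution of singularities $b$ is locally a linear combination of functions $\pi_*1_{Y\setminus D}$. Here $\pi$ is proper, $Y$ is smooth, and $D$ is a divisor with normal crossings containing the zeros of $(PQ)\circ\pi$. At a point over $(x,0)$, the value of $\psi_{P\circ\pi}1_{Y\setminus D}$ is the order of $P\circ\pi$ along $D$ if $D$ is smooth there, and is $0$ otherwise, as in A'Campo's formula \cite{AC}. This is additive in $P$.

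Let $\ell,Q\in\mm$. By \eqref{2.2} applied to $b=\beta\,1_{\ell Q\ne0}$, we get
\[
\langle\ell,\beta\,1_{Q\ne0}\rangle=\langle\ell^2Q,\beta\rangle-\langle\ell Q,\beta\rangle=0.
\]
Let $Z=\{Q_1=\dots=Q_k=0\}$ be the image of $\gamma$. Expanding $1_Z=\prod_i(1-1_{Q_i\ne0})$, we obtain $\langle\ell,\beta\,1_Z\rangle=0$. We may assume that $\gamma$ is the normalization of $Z$, since a ramified change of parameter does not affect $e(\beta,\gamma)$. If $\ell\circ\gamma\ne0$, then $\langle\ell,\beta\,1_Z\rangle={\rm ord}(\ell\circ\gamma)\,e(\beta,\gamma)(x)$, and the assertion follows.
\end{proof}

We next pass from single arcs to families of arcs. Below, definable means globally subanalytic, see \cite{DM}. For a definable function $h$ on an interval $(0,a)$, let $\lambda(h)$ be the length of the set $\{h\ne0\}$.

\begin{lem}\label{L2.2}
Let $h(\eps,v,p)$ be a definable function with finitely many integer values, where $\eps\in(0,a)$, $v\in\R^k$, and $p$ is a parameter. Assume $h$ is right continuous in $\eps$. Then $\tilde h(\eps,p)=\int h\,d\chi(v)$ is right continuous in $\eps$, and
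\[
\lambda(\tilde h(\cdot,p))\les C\sup\nolimits_v\lambda(h(\cdot,v,p))
\]
with $C$ independent of $p$.
\end{lem}

\begin{proof}
By induction we may assume $k=1$. Fix $p$, and let $\eta$ be the supremum. By cell decomposition and right continuity, $\R$ is a finite disjoint union of points and open intervals $I$ over which
\[
h=\textstyle\sum_jm_j1_{[\phi_j(v),\,\phi_{j+1}(v))}(\eps),\qquad0=\phi_0<\phi_1<\dots<\phi_l=a,
\]
with integers $m_j$ and continuous monotone functions $\phi_j$. The numbers of these cells are bounded independently of $p$. If $m_j\ne0$, then $\phi_{j+1}-\phi_j\les\eta$ on $I$.

The contribution of a point to $\tilde h$ clearly has the required properties. Let $I$ be an interval and $b_j=\sup_I\phi_j$. The set $\{v\in I\mid\phi_j(v)\les\eps\}$ is $I$ if $\eps\ges b_j$, and otherwise it is empty or a half-open interval. Its Euler characteristic is $-1$ in the first case and $0$ in the second. So $I$ contributes $-\sum_jm_j1_{[b_j,\,b_{j+1})}$, and $b_{j+1}-b_j\les\eta$ whenever $m_j\ne0$.
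\end{proof}

\begin{prop}\label{P2.3}
Let $Z$ be a complex manifold, $\Delta$ a disk with coordinate $y$, and $\beta$ a constructible function on $X\times Z\times\Delta$. Assume $\psi_r(\id\times\kappa)^*\beta=0$ on $X$ for every holomorphic germ $\kappa(r)=(z(r),y(r))$ with $y(0)=0$ and $y\not\equiv0$. Then $\psi_y\beta=0$.
\end{prop}

\begin{proof}
We recall a standard fact. Let $b$ be a constructible function on $W\times\Delta$, and $\nu\ges0$ a continuous subanalytic function on $W$ with $\{\nu\les a\}$ compact. Then, for all but finitely many $\eps\in(0,a)$,
\begin{equation}\label{2.3}
\int_{\nu\les\eps}b(\cdot,y)\,d\chi=\int_{\nu\les\eps}\psi_yb\,d\chi\qquad(0<y\ll1).
\end{equation}
Indeed, nearby cycles along the positive real axis commute with the direct image by $\nu$, which reduces \eqref{2.3} to the evident case $W=\R$.

Fix $(x_0,z_0)\in X\times Z$, local coordinates, and a small $a>0$. For $\eps,y\in(0,a)$ and $|z-z_0|\les a$, put
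\[
h(\eps,z,y)=\int_{|x-x_0|\les\eps}\beta(x,z,y)\,d\chi(x).
\]
This is definable and takes finitely many values. It is right continuous in $\eps$, because half-open intervals have Euler characteristic $0$. We claim that
\begin{equation}\label{2.4}
\sup\nolimits_z\lambda(h(\cdot,z,y))\to0\qquad(y\to0).
\end{equation}
The function $\lambda(h(\cdot,z,y))$ is definable. If \eqref{2.4} fails, curve selection gives a real analytic arc $\kappa(r)=(z(r),y(r))$, with $y(0)=0$ and $y(r)>0$ for $r>0$, along which this function is bounded below by a positive number. Complexify $\kappa$. By the hypothesis and \eqref{2.3}, for all but finitely many $\eps$ we have $h(\eps,\kappa(r))=0$ for $0<r\ll1$. So $\lambda(h(\cdot,\kappa(r)))\to0$ by dominated convergence, a contradiction.

Apply Lemma~\ref{L2.2} to $h\cdot1_{|z-z_0|\les\eps}$, with $v=z$ and $p=y$. By \eqref{2.4}, the length of the set of $\eps$ such that
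\[
\int_{\max(|x-x_0|,|z-z_0|)\les\eps}\beta(x,z,y)\,d\chi\ne0
\]
tends to $0$ with $y$. By \eqref{2.3} and the local conic structure, for every sufficiently small $\eps$ this integral equals $(\psi_y\beta)(x_0,z_0)$ when $0<y\ll\eps$. Hence $(\psi_y\beta)(x_0,z_0)=0$.
\end{proof}

\begin{thm}\label{T2.4}
Let $K$ be a perverse sheaf on $X\times V$, and $\alpha=\chi(K)$.

{\rm(i)} Assume there is a $\C^*$-invariant constructible function $\alpha'$ on $X\times V$ such that $\psi_P\alpha=\psi_P\alpha'$ on $X\times\{0\}$ for all $P\in\mm$. Then \eqref{2.1} holds.

{\rm(ii)} If \eqref{2.1} holds, then $K$ is $w$-conic.
\end{thm}

\begin{proof}
Condition \eqref{2.1} is trivial for the constant arc, and it holds for $\alpha'$. So (i) follows from Proposition~\ref{P2.1} applied to $\alpha-\alpha'$.

For (ii), suppose $K$ is not $w$-conic, and take an arc as in Lemma~\ref{L1.1}\,(ii). Choose $l\ges1$ with $y^l\tau(y)\to0$. For $(c,v)\in Z:=\C^*\times\C^n$ and small $y$, put
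\[
g_1(c,v,y)=\gamma(y)+y^lv,\qquad g(c,v,y)=c\cdot g_1(c,v,y).
\]
We use the same letters for their products with $\id_X$. By \eqref{2.1}, the function $g^*\alpha-g_1^*\alpha$ satisfies the hypothesis of Proposition~\ref{P2.3}. Thus $\psi_yg^*\alpha=\psi_yg_1^*\alpha$, and the latter is independent of $c$.

On $\{y\ne0\}$ the map $g$ is smooth of relative dimension $2$. So $F=g^*K[2]$ is perverse there, and $\psi_yF[-1]$ is perverse on $X\times Z$. Its Euler characteristic function is independent of $c$. Hence the coefficient of $dc$ vanishes on $\SSup(\psi_yF)$.

On the other hand, at the point $(x(y),1,0,y)$ the set $\SSup(F)$ contains the pull-back of $(\xi(y),\tau(y))$. Modulo $dy$ this covector is
\[
\langle\xi(y),dx\rangle+\theta\,dc+y^l\langle\tau(y),dv\rangle,\qquad\hbox{with }\theta=1.
\]
It tends to $\langle\xi(0),dx\rangle+dc$, which belongs to $\SSup(\psi_yF)$ by \eqref{1.1}. This is a contradiction.
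\end{proof}

\section{Monodromical mixed Hodge modules}\label{S3}
From now on $X,Y$ are complex analytic spaces, and $\MHM(X)$ is the category of polarizable mixed Hodge modules \cite{Sa1}, \cite{Sa2}. The functors $\psi_g,\varphi_g$ on it correspond to $\psi_g[-1],\varphi_g[-1]$ on perverse sheaves. The monodromy gives a semisimple automorphism $T_s$ and a nilpotent morphism $N$, and $\MHM(X;T_s,N)$ is the category of modules with such operators. The forgetful functor to perverse sheaves is exact and faithful, so it detects isomorphisms. Morphisms can be glued from local ones.

We use the following functors of \cite{Sa2}. Exterior products and shifted smooth pull-backs are exact. So are $j_!,j_*$ on extendable modules, when $j$ is the complement of a locally principal divisor. There are cohomological functors $\Hc^ih^*$ for any morphism $h$, and $\Hc^ih_*$ for projective $h$. The functors $\psi_g,\varphi_g$ are exact. They commute with closed embeddings, with smooth pull-backs, with the exterior product by a module on another factor, and with the tensor product by an admissible variation defined near $g^{-1}(0)$. Words are defined for mixed Hodge modules as in Section~\ref{S1}, and have the same properties.

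For $d,k\ges1$ put
\[
R=R_{d,k}=\Q[T_s,N]/(T_s^d-1,N^k).
\]
This is an algebra in mixed Hodge structures, with $T_s$ of type $(0,0)$ and $N$ of type $(-1,-1)$. An object of $\MHM(Y;T_s,N)$ has {\it level} $(d,k)$ if it is an $R$-module. Locally on $Y$ this holds for suitable $d,k$.

Let $L=L_{d,k}$ be the tensor product of two variations on $\C^*$: the direct image of $\Q$ under the cyclic covering of degree $d$, and the $(k-1)$-th symmetric power of the Kummer extension of $\Q$ by $\Q(1)$ defined by $\log s$. It is admissible, and free of rank one over $R$. Parallel transport along $(0,1]$ gives isomorphisms of mixed Hodge structures
\begin{equation}\label{3.1}
\psi_s(L[1])=R=\psi_{s-1}(L[1]).
\end{equation}
There are compatible surjections $L_{d',k'}\to L_{d,k}$ for $d\,|\,d'$ and $k\les k'$.

Let $\G\in\MHM(Y\times\Delta)$, where $\Delta$ is a disk with coordinate $s$, and let $j$ be the inclusion of $\{s\ne0\}$. If $\psi_s\G$ has level $(d,k)$, there is a functorial isomorphism
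\begin{equation}\label{3.2}
\psi_s\G\simeq\Ker\bigl(j_!(j^*\G\otimes L^\vee)\to j_*(j^*\G\otimes L^\vee)\bigr),
\end{equation}
compatible with the increase of $(d,k)$. This is Beilinson's description \cite{Be}; for mixed Hodge modules see \cite{Sa3}, \cite[Lemma 3.2]{Sa5}, \cite{Ko}. Indeed, by \cite[2.24]{Sa2} the kernel is the monodromy invariant part of $\psi_s(j^*\G\otimes L^\vee)=\psi_s\G\otimes R^\vee$, that is, ${\rm Hom}_R(R,\psi_s\G)$.

We call $\G\in\MHM(Y\times\C^*)$ {\it monodromical} if it extends to $Y\times\PP^1$ and its perverse sheaf is locally constant along the fibers over $Y$. The next proposition is essentially \cite[4.2--4.4]{Sa5}, see also \cite{TS}. We include a proof, which uses the morphism (4.17) of \cite{Sa5}.

\begin{prop}\label{P3.1}
For monodromical $\G$ there is a functorial isomorphism $\psi_s\G\simeq\psi_{s-1}\G$. The functor $\psi_s$ is an equivalence from the monodromical modules whose nearby cycles have level $(d,k)$ to the $R$-modules in $\MHM(Y)$.
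\end{prop}

\begin{proof}
Perverse sheaves on $Y\times\C^*$ which are locally constant along the fibers correspond to perverse sheaves on $Y$ with an automorphism, by $K\mapsto K_1=K|_{s=1}[-1]$. Under this correspondence, the perverse direct image of degree $-1$ on $Y$ is the invariant part of $K_1$.

Assume $\psi_s\G$ has level $(d,k)$. Let $\G'$ be the direct image of $\G\otimes L^\vee$ on $Y\times\PP^1$, and $H=\Hc^{-1}\pi_*\G'$, where $\pi$ is the projection to $Y$. Then $H$ is an $R$-module through $L^\vee$, and its perverse sheaf is ${\rm Hom}_R(R,K_1)=K_1$. On $Y\times\PP^1\times\C^*$ let $i$ be the diagonal embedding of $Y\times\C^*$, and $j$ its complement. The diagonal is non-characteristic for $\G''=\G'\boxtimes\Q_{\C^*}[1]$, so there is an exact sequence
\[
0\to i_*(\G\otimes L^\vee)\to j_!j^*\G''\to\G''\to0.
\]
Take the direct image along $\PP^1$. The connecting morphism is a morphism $H\boxtimes\Q_{\C^*}[1]\to\G\otimes L^\vee$, given on perverse sheaves by the inclusion of the invariants, up to sign. Tensoring with $L$ and contracting, we get $H\boxtimes L[1]\to\G$. On perverse sheaves this is the evaluation ${\rm Hom}_R(R,K_1)\otimes R\to K_1$. So it induces a functorial isomorphism
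\[
L[1]\otimes_RH\simeq\G,
\]
where the tensor product over $R$ is the usual quotient of $H\boxtimes L[1]$.

For any $R$-module $H$, the module $L[1]\otimes_RH$ is monodromical. By \eqref{3.1} and exactness, both $\psi_s$ and $\psi_{s-1}$ send it to $H$. This proves the assertions in level $(d,k)$. The isomorphisms $\psi_s\G\simeq\psi_{s-1}\G$ are compatible with the increase of $(d,k)$, so they glue in general.
\end{proof}

Write $R=R'\times R^u$ with $R^u=\Q[N]/(N^k)$, and let $L^u$ be the corresponding factor of $L$. Let $B^u$ be the path algebra of the quiver with two vertices and two opposite arrows $c,v$, modulo $(vc)^k=(cv)^k=0$. Give $c$ the type $(0,0)$ and $v$ the type $(-1,-1)$, and put $B=R'\times B^u$. For $\M\in\MHM(Y\times\C)$ set
\[
\Psi_t\M=\psi_t\M\oplus\varphi_{t,1}\M.
\]
If both summands have level $(d,k)$, this is a $B$-module, with $c=\can$ and $v=\Var$.

By the gluing theorem \cite[2.28]{Sa2}, giving $\M$ is equivalent to giving its restriction to $Y\times\C^*$ (an extendable module), the module $\varphi_{t,1}\M$, and $\can,\Var$ with $\Var\circ\can=N$. With Proposition~\ref{P3.1}, this shows that $\Psi_t$ is an equivalence from the modules of level $(d,k)$ which are monodromical on $Y\times\C^*$ to the $B$-modules in $\MHM(Y)$. For $Y$ a point, the left module $B$ corresponds to
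\[
\B=j_!L[1]\oplus j_*L^u(1)[1]\in\MHM(\C),
\]
where $j:\C^*\hookrightarrow\C$. Thus $\B$ carries a right action of $B$. Since $\Psi_t(\B\otimes_BH)=B\otimes_BH=H$, the inverse equivalence is $H\mapsto\B\otimes_BH$.

For $\M\in\MHM(Y\times V)$ put $\Psi\M=\Psi_{t_1}\cdots\Psi_{t_n}\M$. We say that it has level $(d,k)$ if this holds for each of the $n$ monodromies, and it is then a $B^{\otimes n}$-module. We call $\M$ {\it multi-monodromical} if it extends to $Y\times(\PP^1)^n$ and all $t_a\tau_a$ vanish on its microsupport. The last condition means local constancy along each $t_a\in\C^*$.

\begin{prop}\label{P3.2}
If $\M$ is multi-monodromical and $\Psi\M$ has level $(d,k)$, there is a functorial isomorphism $\M\simeq\B^{\boxtimes n}\otimes_{B^{\otimes n}}\Psi\M$. For any $B^{\otimes n}$-module $H$ in $\MHM(Y)$, the module $\B^{\boxtimes n}\otimes_{B^{\otimes n}}H$ is multi-monodromical, and for any word $\Phi$ we have
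\begin{equation}\label{3.3}
\Phi(\B^{\boxtimes n}\otimes_{B^{\otimes n}}H)=\Phi(\B^{\boxtimes n})\otimes_{B^{\otimes n}}H.
\end{equation}
\end{prop}

\begin{proof}
The module $\Psi_{t_n}\M$ is multi-monodromical in the remaining variables, by Lemma~\ref{L1.3} and by applying $\Psi_{t_n}$ to an extension. On multi-monodromical modules each $\Psi_{t_a}$ is exact and kills no nonzero object, hence is faithful. So $\Psi_{t_n}\M$ has level $(d,k)$, and $\M\simeq\B\otimes_B\Psi_{t_n}\M$. The first assertion follows by induction on $n$. The others follow from exactness, since the tensor product is the cokernel of a morphism between exterior products with $H$.
\end{proof}

\section{Specialization of conic mixed Hodge modules}\label{S4}
A mixed Hodge module on $X\times V$ is called $w$-conic or multi-conic if its perverse sheaf is. In this section all $w_a>0$. With $m$ as in Section~\ref{S1}, set
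\[
\widetilde\M=\Hc^1m^*\M,\qquad\Sp\,\M=\psi_s\widetilde\M.
\]
On $\{s\ne0\}$ the module $\widetilde\M$ is the smooth pull-back $m^*\M[1]$, and $\Sp$ is an exact functor. The method of the next proof is that of \cite{Ko} and \cite[Lemma 4.7]{Sa5}.

\begin{prop}\label{P4.1}
Let $\G\in\MHM(X\times\Delta\times U)$. Assume that the restriction of its perverse sheaf to $\{s\ne0\}$ satisfies \eqref{1.3} near each point of $\{s=0\}$. Then for any word $\Phi$ there is an isomorphism $\Phi\psi_s\G\simeq\psi_s\Phi\G$. It is functorial in $\G$, and commutes with $T_s,N,\can,\Var$ applied to any letter of $\Phi$.
\end{prop}

\begin{proof}
Work locally, and take $(d,k)$ so that $\psi_s\G$ and $\psi_s\Phi\G$ have level $(d,k)$. Tensoring with $L^\vee$ does not change the microsupport. So by Proposition~\ref{P1.4} the adjunction morphisms
\[
j_!(j^*\Phi\G\otimes L^\vee)\to\Phi j_!(j^*\G\otimes L^\vee),\qquad
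\Phi j_*(j^*\G\otimes L^\vee)\to j_*(j^*\Phi\G\otimes L^\vee)
\]
are isomorphisms on perverse sheaves, and hence are isomorphisms. They identify the two morphisms from $j_!$ to $j_*$, since these are determined by their restrictions to $\{s\ne0\}$. As $\Phi$ is exact, \eqref{3.2} gives the isomorphism. It is compatible with the increase of $(d,k)$, so it is globally defined. Each step is natural in $\G$ and with respect to the stated transformations of the letters.
\end{proof}

\begin{thm}\label{T4.2}
Let $\M\in\MHM(X\times V)$ be $w$-conic, and $\Phi$ a centered word. There is a canonical isomorphism
\[
\Phi\M\simeq\Phi\,\Sp\,\M\quad\hbox{in }\MHM(X).
\]
It is functorial in $\M$, and commutes with $T_s,N,\can,\Var$ applied to any letter of $\Phi$.
\end{thm}

\begin{proof}
Let $\G$ be the restriction of $\Phi\widetilde\M$ to $\{s\ne0\}$. It is supported in $\{t=0\}$, and we view it on $X\times\C^*$. By Proposition~\ref{P1.5}\,(i) and Proposition~\ref{P4.1},
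\begin{equation}\label{4.1}
\psi_s\G\simeq\Phi\,\Sp\,\M,\qquad\psi_{s-1}\G\simeq\Phi\,\psi_{s-1}\widetilde\M\simeq\Phi\M.
\end{equation}
For the second formula it suffices to work near $\{t=0\}$, as $\Phi$ is centered. Its last isomorphism comes from the automorphism $(t,s)\mapsto(s\cdot t,s)$ of $V\times\C^*$, which is the identity on $\{s=1\}$ and transforms $\widetilde\M$ into $\M\boxtimes\Q_{\C^*}[1]$.

By \eqref{4.1} and Proposition~\ref{P3.1}, it remains to show that $\G$ is monodromical. Its perverse sheaf is locally constant along $\C^*$ by Proposition~\ref{P1.5}\,(ii). To extend $\G$, let $E\to\PP^1$ be the vector bundle obtained by gluing two copies of $V\times\C$, with coordinates $(t,s)$ and $(u,s')$, by
\[
u=s\cdot t,\qquad s'=1/s.
\]
We have $t=s'\cdot u$ on the second chart. Since the weights are positive, both $t$ and $u$ are holomorphic maps from all of $E$ to $V$. Consider $\Hc^1(\id\times u)^*\M$ on $X\times E$, and restrict it to $X\times t^{-1}(U)$, which is a neighborhood of the zero section. Apply to it the word $\Phi$, with each of its functions $P$ replaced by $P\circ t$. Over $s\ne\infty$ the result is $\Phi\widetilde\M$. Now apply $j_!j^*$, where $j$ is the complement of the divisor $\{s=\infty\}$. We obtain a mixed Hodge module supported on the zero section $X\times\PP^1$, and it extends $\G$.
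\end{proof}

\section{Thom-Sebastiani theorem for conic mixed Hodge modules}\label{S5}
Let $f:X\to V$ be holomorphic, $X_0=f^{-1}(0)$, and $i_f:X\to X\times V$ the graph embedding. For $\M\in\MHM(X)$ put $\M_f=i_{f*}\M$, and let $\alpha$ be the Euler characteristic function of its perverse sheaf. We say that $\M$ is $w$-conic or multi-conic {\it along $f$} if $\M_f$ is. For positive weights, $\Sp_f\M:=\Sp\,\M_f$ is supported in $X_0\times V$. Note that $\psi_P\M_f=i_{f*}\psi_{P\circ f}\M$ near $X\times\{0\}$, and similarly for $\varphi$.

The restriction to $\{t_a=0\}$ is represented by the complex of exact functors $[\can:\psi_{t_a,1}\to\varphi_{t_a,1}]$ in degrees $-1,0$, see \cite[2.24]{Sa2}. We define $i_0^*$ as the composition of these $n$ complexes. Thus $i_0^*\psi_P$ and $i_0^*\varphi_P$ are finite complexes of direct sums of centered words.

\begin{thm}\label{T5.1}
Let $w_1,\dots,w_n$ be positive integers, and $\M\in\MHM(X)$. The following conditions are equivalent.

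{\rm(a)} The module $\M$ is $w$-conic along $f$.

{\rm(b)} For every $P\in\mm$ there are isomorphisms in $D^b\MHM(X_0;T_s,N)$
\begin{equation}\label{5.1}
i_0^*\psi_{P\circ f}\M\simeq i_0^*\psi_P\,\Sp_f\M,\qquad
i_0^*\varphi_{P\circ f}\M\simeq i_0^*\varphi_P\,\Sp_f\M.
\end{equation}

{\rm(c)} For every $P\in\mm$, the two sides of the first formula of \eqref{5.1} have the same Euler characteristic at each point of $X_0$.

{\rm(d)} For every arc $\gamma$ and every invertible $c\in\C\{r\}$, we have $e(\alpha,c\cdot\gamma)=e(\alpha,\gamma)$.

\noindent
Under {\rm(a)} the isomorphisms \eqref{5.1} are canonical, functorial, and compatible with $\can$ and $\Var$. They hold also for bounded complexes whose terms satisfy {\rm(a)}.
\end{thm}

\begin{proof}
Under (a), Theorem~\ref{T4.2} gives termwise isomorphisms which commute with the differentials of $i_0^*$ and with $T_s,N,\can,\Var$ for $P$. This proves (b) and the last assertions. Clearly (b) implies (c). Assume (c), and let $\alpha'$ be the Euler characteristic function of $\Sp_f\M$, which is $\C^*$-invariant. Then $\psi_P\alpha=\psi_P\alpha'$ on $X\times\{0\}$, both sides being zero outside $X_0$. So (d) follows from Theorem~\ref{T2.4}\,(i). Finally (d) implies (a) by Theorem~\ref{T2.4}\,(ii).
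\end{proof}

For $P\in\mm$ and $d,k\ges1$, set
\[
\K^\psi_P=i_0^*\psi_P\,\B^{\boxtimes n},\qquad\K^\varphi_P=i_0^*\varphi_P\,\B^{\boxtimes n}.
\]
These are bounded complexes of mixed Hodge structures, with actions of $T_s,N$ and a right action of $B^{\otimes n}$. They do not involve $X$, $f$ or $\M$. Up to a shift, the first computes the cohomology of the Milnor fiber of $P$ with coefficients in $\B^{\boxtimes n}$. Put $\Psi_f\M=\Psi\M_f=\Psi_{f_1}\cdots\Psi_{f_n}\M$. It has some level $(d,k)$ over any relatively compact open subset of $X$.

\begin{thm}\label{T5.2}
Assume $\Psi_f\M$ has level $(d,k)$. If $\M$ is multi-conic along $f$, then for every $P\in\mm$ there are functorial isomorphisms in $D^b\MHM(X_0;T_s,N)$
\begin{equation}\label{5.2}
i_0^*\psi_{P\circ f}\M\simeq\K^\psi_P\otimes_{B^{\otimes n}}\Psi_f\M,\qquad
i_0^*\varphi_{P\circ f}\M\simeq\K^\varphi_P\otimes_{B^{\otimes n}}\Psi_f\M.
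\end{equation}
Conversely, if for every $P\in\mm$ the two sides of the first formula have the same Euler characteristic at each point of $X_0$, then $\M$ is multi-conic along $f$.
\end{thm}

\begin{proof}
Take $w=(1,\dots,1)$, and assume $\M$ is multi-conic. Then $X\times V\times\C$, mapped by $(m,s)$ to $X\times V\times\C$, is a chart of the blow-up along $X\times\{0\}\times\{0\}$. Taking the pull-back and the nearby cycles on the whole blow-up, we see that $\Sp_f\M$ extends to $X\times\PP^n$. Pull this extension back to the closure of $X\times V$ in $X\times\PP^n\times(\PP^1)^n$ and push it forward, using $\Hc^0$ both times. This gives an extension to $X\times(\PP^1)^n$. With Proposition~\ref{P1.5}\,(iii), it follows that $\Sp_f\M$ is multi-monodromical.

The functor $\Psi$ is a direct sum of centered words. So Theorem~\ref{T4.2} gives $\Psi\,\Sp_f\M\simeq\Psi_f\M$ as $B^{\otimes n}$-modules, and Proposition~\ref{P3.2} gives
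\[
\Sp_f\M\simeq\M':=\B^{\boxtimes n}\otimes_{B^{\otimes n}}\Psi_f\M.
\]
Then \eqref{5.2} follows from \eqref{5.1} and \eqref{3.3}.

For the converse, note that $\M'$ is defined and multi-monodromical for any $\M$ of the given level. By \eqref{3.3}, the right-hand side of the first formula is $i_0^*\psi_P\M'$. The Euler characteristic function of $\M'$ is invariant under $(\C^*)^n$. So Theorem~\ref{T2.4} applies to every $w\in\Z^n$.
\end{proof}

\begin{cor}\label{C5.3}
Let $f:(\C^{p+n},0)\to(V,0)$ define an isolated complete intersection singularity. Take a good representative, with fibers $F_t$, and let $\M=\Q_X[p+n]$. Then \eqref{5.1} holds for all $P$ if and only if the germ of the function $t\mapsto\chi(F_t)$ is $\C^*$-invariant. For $n=2$ this means that the discriminant of $f$ is $\C^*$-invariant.
\end{cor}

\begin{proof}
See \cite{Lo} for good representatives. Up to the sign $(-1)^{p+n}$, the value of $e(\alpha,\gamma)$ is $\chi(F_{\gamma(r)})$ at the origin, for small $r\ne0$, and is $1$ at the other points of $X_0$. By curve selection, condition (d) of Theorem~\ref{T5.1} then says that $\chi(F_{c\cdot t})=\chi(F_t)$ near $\C^*\times\{0\}$. Now $\chi(F_t)$ differs from its generic value by the sum of the Milnor numbers of $F_t$, up to sign. For $n=2$ this sum is a positive constant on each punctured branch of the discriminant, and is zero off the discriminant.
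\end{proof}

For example, let $f=(x,\,y^3-3x^2y+h(z))$, where $h$ is any isolated hypersurface singularity. The discriminant is $\{t_2^2=4t_1^6\}$. So \eqref{5.1} holds with $w=(1,3)$, although the constant module is not multi-conic along $f$.

\begin{cor}\label{C5.4}
Let $\M$ be multi-conic along $f$, and let $u_1,\dots,u_n$ be invertible holomorphic functions on $X$ which equal $1$ on $X_0$. Then for every $P\in\mm$ we have
\[
i_0^*\psi_{P(u_1f_1,\dots,u_nf_n)}\M\simeq i_0^*\psi_{P(f_1,\dots,f_n)}\M
\]
in $D^b\MHM(X_0;T_s,N)$, and similarly for $\varphi$.
\end{cor}

\begin{proof}
By Lemma~\ref{L1.2}, $\M$ is multi-conic along $f'=(u_af_a)_a$. The automorphism in that lemma commutes with $m$, so it transforms $\Sp_f\M$ into $\Sp_{f'}\M$. It is the identity on $X_0\times V$, which contains their supports. So the assertion follows from \eqref{5.1}.
\end{proof}

\begin{rem}\label{R5.5}
Let $X=\prod_aX_a$, let $f_a$ be a function on $X_a$, and let $\M$ be an exterior product of bounded complexes $\M_a$ on the $X_a$. Its terms are multi-conic by Lemma~\ref{L1.2}, and $\Psi_f\M$ is the exterior product of the $\Psi_{f_a}\M_a$. For $P=t_1+t_2$, the right-hand side of the second formula of \eqref{5.1} or \eqref{5.2} is the twisted exterior product, by the computation for monodromical modules in \cite[Section 5]{Sa5}. This gives the statement of \cite[Theorem 5.3]{Sa5}, whose hypothesis on the critical values allows one to omit $i_0^*$. Our proofs do not use that computation, and we do not give a closed form of $\K^\psi_P$ or $\K^\varphi_P$ for general $P$.

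Theorem~\ref{T5.2} applies also to the morphisms without slopes of \cite{Mai}, \cite{Ko}. These have Milnor fibrations over the strata defined by the coordinate hyperplanes. So they satisfy \eqref{2.1} for every $w$, and are multi-conic by Theorem~\ref{T2.4}.
\end{rem}

\end{document}
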